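\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\PPT}{\mathcal{PPT}}

\title{On the Number of Pseudo-Triangulations of Chains:\\ a Direct Bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aichholzer, Orden, Santos and Speckmann proved that the pointed pseudo-triangulations of a single chain whose tip has a prescribed set of neighbors are as many as certain triangulations of a convex polygon. We give a short bijective proof: the two families have the same one-sided degree sequences. We then derive their monotonicity results for chains, and show that the balanced double chain has $\Theta(12^n n^{-7/2})$ pointed pseudo-triangulations and $\Theta(20^n n^{-7/2})$ pseudo-triangulations in all.
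\end{abstract}

\section{Introduction}

Pseudo-triangulations are used in visibility, collision detection and rigidity theory, and their enumeration has been studied alongside that of triangulations. We refer to the survey~\cite{survey} for background.

Let $A$ be a set of $n\ge3$ points in general position in the plane, and let $A_I$ be the set of those interior to its convex hull. A \emph{pseudo-triangle} is a simple polygon with exactly three interior angles below~$\pi$. A \emph{pseudo-triangulation} of $A$ is a straight-line graph with vertex set $A$ that tiles the convex hull with pseudo-triangles. A vertex of a graph is \emph{pointed} if its edges fit in an angle smaller than $\pi$, and the graph is pointed if all its vertices are. The only result on pseudo-triangulations that we take from the literature is the standard edge count.

\begin{prop}\label{prop:count}
A non-crossing graph on $A$ with $x$ non-pointed vertices has at most $2n-3+x$ edges, with equality if and only if it is a pseudo-triangulation.
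\end{prop}

This combines Theorems 2.5 and 2.6 of~\cite{survey}: pseudo-triangulations have $2n-3+x$ edges, and they are the maximal non-crossing graphs with a given set of pointed vertices. Our main proof needs only the case $x=0$, due to Streinu~\cite{streinu}.

We write $\PT(A)$ and $\PPT(A)$ for the sets of all and of pointed pseudo-triangulations. For $W\subseteq A_I$, let $\PT_W(A)$ consist of the pseudo-triangulations whose set of pointed interior vertices is $W$. Aichholzer, Orden, Santos and Speckmann~\cite{AOSS} conjectured that $|\PT_W(A)|$ is monotone in $W$ for every $A$. They verified this for the double circle, the single chain and the double chain, and found the growth rates for these sets.

Their results on chains rest on one theorem, restated below as Theorem~\ref{thm:main}. It equates a number of pointed pseudo-triangulations with a number of triangulations of a convex polygon. The proof in~\cite[Section 4]{AOSS} shows that both numbers obey the same recursion. To do so it classifies pseudo-triangulations by ``end-point vectors'' and, in three cases, matches the classes by flipping edges and rearranging pieces. Its authors point out that this does not amount to an explicit bijection.

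Here we obtain such a bijection from a single lemma, applied once to each side. We insert the vertices from left to right and record how many of them can still receive an edge. The same sequences of numbers arise on both sides.

Some earlier work is close to ours. The case in which the tip of the chain is joined to every vertex was treated by Rote, Santos and Streinu~\cite[Section 5.3]{RSS}; the graphs involved are then the non-crossing alternating trees of Gelfand, Graev and Postnikov~\cite{GGP}. Francisco, Mermin and Schweig~\cite{FMS} gave a bijection between pointed pseudo-triangulations of the single chain and marked binary trees, which explains the counts by the \emph{degree} of the tip. Theorem~\ref{thm:main} prescribes its \emph{set} of neighbors. Encoding the triangulations of a polygon by one-sided degrees is classical (see, for example,~\cite{AABV}). Growing a graph in convex position while tracking one parameter is the idea behind the tree of triangulations~\cite{HN} and production matrices~\cite{EHS}. Our contribution is the observation that this encoding extends to the single chain, where it turns $W$ into the set of positions at which a sequence may vanish.

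Table~\ref{table} lists the estimates that follow. All are from~\cite{AOSS}, except that the factor $n^{-7/2}$ in the last entry was only conjectured there.

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|}
\hline
 & single chain & balanced double chain\\
\hline
$|\PPT(A)|$ & $\Theta(8^n n^{-3/2})$ & $\Theta(12^n n^{-7/2})$\\
$|\PT(A)|$ & $\Theta(12^n n^{-3/2})$ & $\Theta(20^n n^{-7/2})$\\
\hline
\end{tabular}
\caption{Numbers of pseudo-triangulations of chains with $n$ points.}
\label{table}
\end{table}

Section~\ref{sec:single} states the theorem and its consequences for the single chain, and Section~\ref{sec:proof} proves it. Section~\ref{sec:double} deals with the double chain. For completeness, Section~\ref{sec:circle} checks monotonicity for the double circle. No result of~\cite{AOSS} is assumed.

\section{The single chain}\label{sec:single}

Let $0,1,\dots,l+1$ be the vertices of a convex polygon, in order, and put $[l]=\{1,\dots,l\}$. A \emph{tip} is an exterior point that sees every edge of the polygon other than $(0,l+1)$, and does not see that one. (If $l=0$, any point off the line through $0$ and $1$ will do.) A segment from a tip to a vertex meets the polygon only at that vertex. A \emph{single chain} is a set $A=\{p,0,\dots,l+1\}$ where $p$ is a tip. It has $n=l+3$ points, and $A_I=[l]$.

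In a graph, call $i\in[l]$ \emph{two-sided} if it has neighbors $a$ and $b$ on the polygon with $a<i<b$. The next lemma contains all the geometry we need. It allows several tips, for the sake of Section~\ref{sec:double}.

\begin{lem}\label{lem:pointed}
In a graph on $0,\dots,l+1$ and some tips, a vertex $i\in[l]$ is non-pointed if and only if it is two-sided and joined to a tip.
\end{lem}

\begin{proof}
The ray from a tip $p$ through $i$ enters the polygon at $i$ and leaves it through the unseen edge $(0,l+1)$. So it crosses every chord $(a,b)$ with $a<i<b$, and $i$ lies inside the triangle $(a,b,p)$. This proves the ``if'' part.

Conversely, if $i$ is joined to no tip then it is pointed by convexity. The line through $0$ and $i$ has $1,\dots,i-1$ and all tips strictly on the side opposite to $l+1$. Hence $i$ is also pointed if it has no larger neighbor on the polygon and, symmetrically, if it has no smaller one.
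\end{proof}

For $W\subseteq[l]$, let $\PPT_W(A)$ be the set of pointed pseudo-triangulations of $A$ in which the interior neighbors of $p$ are exactly the elements of $W$. Let $B$ be a convex $(l+3)$-gon with vertices $q,0,1,\dots,l+1$, in this order. Let $\T_W(B)$ be the set of triangulations of $B$ in which every diagonal at $q$ ends in $W$. An \emph{earlier} neighbor of a vertex is one that precedes it in the order $p,0,\dots,l+1$ or $q,0,\dots,l+1$.

\begin{thm}\label{thm:main}
For every $l\ge0$ and every $W\subseteq[l]$,
\[
|\PPT_W(A)|=|\T_W(B)|.
\]
More precisely, there is a unique bijection $\PPT_W(A)\to\T_W(B)$ that preserves the number of earlier neighbors of each of the vertices $0,\dots,l+1$.
\end{thm}

The equality is the theorem of~\cite{AOSS}. We prove it in the next section, after drawing its consequences. Recall that a convex $(l+2)$-gon has $C_l=\frac1{l+1}\binom{2l}{l}=\Theta(4^l l^{-3/2})$ triangulations, and that $C_{l+1}<4C_l$.

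\begin{cor}\label{cor:single}
Let $A$ be a single chain with $l$ interior points.
\begin{enumerate}
\item $|\PPT_W(A)|$ is strictly increasing in $W$, and $C_l\le|\PPT_W(A)|\le C_{l+1}$.
\item $|\PT_W(A)|=\sum_{W'\subseteq W}|\PPT_{W'}(A)|$. In particular, $|\PT_W(A)|$ is increasing in $W$.
\item $2^lC_l\le|\PPT(A)|\le2^lC_{l+1}$ and $3^lC_l\le|\PT(A)|\le3^lC_{l+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The sets $\T_W(B)$ grow strictly with $W$, from the $C_l$ triangulations with no diagonal at $q$ to all $C_{l+1}$ triangulations of $B$.

(2) Put $N=[l]\setminus W$. By Lemma~\ref{lem:pointed}, every element of $\PT_W(A)$ contains the edges from $p$ to $N$. Deleting them leaves a pointed graph with $2n-3$ edges, which lies in $\PPT_{W'}(A)$ for some $W'\subseteq W$. Conversely, adding these edges to an element of such a $\PPT_{W'}(A)$ gives a non-crossing graph with $2n-3+|N|$ edges whose non-pointed vertices all lie in $N$. By Proposition~\ref{prop:count}, it belongs to $\PT_W(A)$.

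(3) By (1) and (2), $2^{|W|}C_l\le|\PT_W(A)|\le2^{|W|}C_{l+1}$. Take $W=[l]$ for the first claim, and sum over $W$ for the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{$W$-graph} is a non-crossing graph on the polygon vertices $0,\dots,l+1$ in which no element of $W$ is two-sided. We call it \emph{full} if it has $2l+1-|W|$ edges. Thus the full $\emptyset$-graphs are the triangulations of the polygon.

Let $\varepsilon_i=1$ if $i\in W$ and $\varepsilon_i=0$ otherwise. Let $H_W$ be the set of integer sequences $(h_0,\dots,h_l)$ such that
\begin{equation}\label{eq:H}
h_0=0,\qquad 1-\varepsilon_i\le h_i\le h_{i-1}+1\quad(1\le i\le l).
\end{equation}
These are the non-negative sequences that start at $0$, rise by at most one at a time, and return to $0$ only at positions in $W$.

\begin{lem}\label{lem:code}
A $W$-graph has at most $2l+1-|W|$ edges. There is a bijection from the full $W$-graphs to $H_W$ under which each $i\in[l]$ has $2+h_{i-1}-h_i-\varepsilon_i$ smaller neighbors, and is joined to $0$ if and only if $h_i=1-\varepsilon_i$.
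\end{lem}

\begin{proof}
Build a $W$-graph by inserting $0,1,\dots,l+1$ in turn, each with its edges to smaller vertices. At any stage, call an inserted vertex $j$ \emph{closed} if some edge $(a,b)$ already drawn has $a<j<b$, or if $j$ is in $W$ and has a smaller neighbor. Otherwise call it \emph{open}. The next vertex may be joined to any set of open vertices, and to no closed one. Vertex $0$ is always open. Let $h_i$ be the number of other open vertices just after $i$ is inserted, so that $h_0=0$.

Suppose that $i\ge1$ is joined to $d_i$ of the $h_{i-1}+1$ open vertices. If $d_i=0$, then $h_i=h_{i-1}+1$. If $d_i\ge1$, then $i$ is open exactly when $i\notin W$, and the step closes the open vertices lying between $i$ and its smallest neighbor. There are at least $d_i-1$ of these, with equality exactly when $i$ is joined to the last $d_i$ open vertices. In both cases,
\begin{equation}\label{eq:step}
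d_i+\varepsilon_i\le 2+h_{i-1}-h_i,
\end{equation}
with equality if and only if $i$ is joined to the last $d_i$ open vertices and $d_i\ge1-\varepsilon_i$. Call such a step \emph{tight}.

There is one tight step for each $d_i$ from $1-\varepsilon_i$ to $h_{i-1}+1$. By~\eqref{eq:step}, the resulting $h_i$ runs through the same range in reverse. So each value of $h_i$ allowed by~\eqref{eq:H} comes from exactly one tight step. That step joins $i$ to $0$ exactly when $d_i$ is largest, that is, when $h_i=1-\varepsilon_i$.

Now add~\eqref{eq:step} over $i=1,\dots,l+1$. Since the last vertex is open at the end,
\[
\#\text{edges}+|W|\le2(l+1)-h_{l+1}\le2l+1.
\]
Hence the graph is full if and only if every step is tight and $h_{l+1}=1$. The first $l$ steps then amount to choosing an element of $H_W$, and the last step can always be made in exactly one way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
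Let $T$ be a graph on $A$ in which the neighbors of $p$ are $0$, $l+1$ and the elements of $W$. By Lemma~\ref{lem:pointed}, $T$ is non-crossing and pointed exactly when $T-p$ is a $W$-graph. By Proposition~\ref{prop:count}, it is then a pseudo-triangulation exactly when it has $2l+3$ edges, that is, when $T-p$ is full. So Lemma~\ref{lem:code} gives a bijection $\PPT_W(A)\to H_W$.

Next apply Lemma~\ref{lem:code} to the polygon $B$, with $q$ as first vertex and the empty set in place of $W$. Omitting the initial zero, it encodes the triangulations of $B$ by the sequences $(g_0,\dots,g_l)$ with $g_0=1$ and $1\le g_i\le g_{i-1}+1$. Vertex $i$ is joined to $q$ exactly when $g_i=1$. So putting $h_i=g_i-1$ gives a bijection $\T_W(B)\to H_W$. This proves the equality.

On both sides, vertex $i\in[l]$ has $2+h_{i-1}-h_i$ earlier neighbors. Vertex $0$ has one, and vertex $l+1$ accounts for the rest of the $2l+3$ edges. These numbers determine $h$, so the bijection is unique.
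\end{proof}

For example, let $l=3$ and $W=\{1,2\}$. The nine elements of $H_W$ are
\[
0001,\quad 0011,\quad 0012,\quad 0101,\quad 0111,\quad 0112,\quad 0121,\quad 0122,\quad 0123.
\]
The sequence $0101$ encodes the pseudo-triangulation with interior edges $(p,1)$, $(p,2)$, $(0,2)$, $(1,2)$, $(0,3)$, $(3,4)$. It also encodes the triangulation with diagonals $(0,2)$, $(q,2)$, $(2,4)$. In both, the vertices $0,\dots,4$ have $1,1,3,1,3$ earlier neighbors.

Reading $h_0,\dots,h_l$ as the starting heights of the up-steps identifies $H_{[l]}$ with the Dyck paths of semilength $l+1$. If we mark the positions in $[l]\setminus W$, then $\PPT(A)$ becomes the set of such paths with some up-steps marked, none of them at ground level. This is one of Cai and Yan's models~\cite{CY} for Borel's triangle, so it also recovers the count in~\cite{FMS}.

\section{The double chain}\label{sec:double}

Take a convex quadrilateral, and join the ends of its top side by a concave chain with $l$ further vertices and the ends of its bottom side by one with $m$ further vertices. Neither chain may cross the diagonals. The resulting set $A$ of $n=l+m+4$ points is a \emph{double chain}, which we call \emph{balanced} if $l=m$. Each vertex of one chain is a tip for the other.

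Number both chains from left to right, and call an edge between them a \emph{bridge}. Bridges cross no edge within a chain. Two bridges $(i,j)$ and $(i',j')$ cross exactly when $(i-i')(j-j')<0$.

Let $f_l(V)$ be the number of full $V$-graphs on $0,\dots,l+1$. By Section~\ref{sec:proof}, this is the number estimated in Corollary~\ref{cor:single}(1). The following formula is from~\cite[Section 6]{AOSS}. We derive it by counting edges.

\begin{thm}\label{thm:double}
Let $V$ and $W$ be sets of interior points of the top and bottom chains. Then
\[
|\PT_{V\cup W}(A)|=\sum_{V'\subseteq V,\ W'\subseteq W}\binom{r+s+2}{r+1}f_l(V')\,f_m(W'),
\]
where $r=l-|V|+|V'|$ and $s=m-|W|+|W'|$.
\end{thm}

\begin{proof}
Let $T\in\PT_{V\cup W}(A)$. It has $x=l+m-|V|-|W|$ non-pointed vertices. Let $V'$ and $W'$ consist of the elements of $V$ and $W$ that are incident to bridges. By Lemma~\ref{lem:pointed}, $T$ induces a $V'$-graph on the top chain and a $W'$-graph on the bottom chain, and every non-pointed vertex is incident to a bridge.

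Counting the four corners, the bridges therefore use $r+2$ top and $s+2$ bottom vertices. They form a monotone sequence in the $(r+2)\times(s+2)$ grid of pairs of these vertices. So there are at most $r+s+3$ bridges, with equality exactly for the $\binom{r+s+2}{r+1}$ monotone lattice paths from the first pair to the last. By Lemma~\ref{lem:code}, the number of edges of $T$ is at most
\[
(2l+1-|V'|)+(2m+1-|W'|)+(r+s+3)=2n-3+x.
\]
Proposition~\ref{prop:count} forces equality. Hence both induced graphs are full, and the bridges form such a path.

Conversely, choose $V'$, $W'$, two full graphs and a path. Their union is non-crossing and has $2n-3+x$ edges. The path visits every row and column of the grid, so the union determines $V'$ and $W'$. By Lemma~\ref{lem:pointed}, all vertices of $V\cup W$ are pointed, which leaves at most $x$ non-pointed vertices. By Proposition~\ref{prop:count}, the union belongs to $\PT_{V\cup W}(A)$.
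\end{proof}

\begin{cor}
For every double chain, $|\PT_{V\cup W}(A)|$ is strictly increasing in $V\cup W$.
\end{cor}

\begin{proof}
By symmetry it suffices to add a point $v$ to $V$. Compare the old summand for $(V',W')$ with the new summand for $(V'\cup\{v\},W')$. They have the same $r$ and $s$, and $f_l(V'\cup\{v\})>f_l(V')$ by Corollary~\ref{cor:single}(1).
\end{proof}

\begin{thm}
The balanced double chain with $n$ points has $\Theta(12^n n^{-7/2})$ pointed pseudo-triangulations and $\Theta(20^n n^{-7/2})$ pseudo-triangulations.
\end{thm}

\begin{proof}
Put
\[
S_t=\sum_{r,s=0}^{l}\binom lr\binom ls\,t^{r+s}\binom{r+s+2}{r+1}.
\]
In Theorem~\ref{thm:double}, every product $f_l(V')f_l(W')$ lies between $C_l^2$ and $16C_l^2$. Taking $V$ and $W$ as large as possible gives $|\PPT(A)|=\Theta(C_l^2S_1)$. There are $\binom lr2^r$ pairs $V'\subseteq V$ with a given $r$, so summing over all $V$ and $W$ gives $|\PT(A)|=\Theta(C_l^2S_2)$.

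Now $\binom{r+s+2}{r+1}$ is the constant term of $(1+z)^{r+1}(1+z^{-1})^{s+1}$. Integrating over $z=e^{i\theta}$ and using the binomial theorem, we get
\begin{align*}
S_t&=\frac1{2\pi}\int_{-\pi}^{\pi}|1+e^{i\theta}|^2\,|1+t+te^{i\theta}|^{2l}\,d\theta\\
&=\frac2\pi(1+2t)^{2l}\int_{-\pi}^{\pi}\cos^2\frac\theta2\,\Bigl(1-c\sin^2\frac\theta2\Bigr)^{l}\,d\theta,
\qquad c=\frac{4t(1+t)}{(1+2t)^2}\in(0,1).
\end{align*}
The last integrand is non-negative and at most $e^{-cl\theta^2/\pi^2}$, and it is at least $1/2$ for $|\theta|\le l^{-1/2}$. Hence $S_t=\Theta((1+2t)^{2l}l^{-1/2})$. Since $C_l^2=\Theta(4^{2l}l^{-3})$ and $n=2l+4$, both estimates follow.
\end{proof}

\section{The double circle}\label{sec:circle}

A \emph{double circle} consists of the vertices of a convex polygon and one interior point next to each edge. The point $v$ next to $(a,b)$ is so close to that edge that it lies inside the triangle $(a,b,y)$ for every other point $y$ of the set. Its enumeration in~\cite[Section 2]{AOSS} is independent of Theorem~\ref{thm:main}, and we do not repeat it. Monotonicity takes only a few lines.

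The line through $v$ and $a$ separates $b$ from all remaining points, and likewise with $a$ and $b$ exchanged. So $v$ is pointed unless it is joined to both $a$ and $b$. Let $v\in W$. Every element of $\PT_{W\setminus\{v\}}(A)$ then contains the edge $(v,a)$. Deleting this edge makes $v$ pointed and changes the status of no other vertex, because $a$ is on the convex hull. By Proposition~\ref{prop:count}, the deletion is an injection $\PT_{W\setminus\{v\}}(A)\to\PT_W(A)$. The same argument applies if only some edges of the polygon have a point next to them.

\end{document}
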